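\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\partial_{\infty}M}
\newcommand{\oM}{\overline{M}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title[The simultaneous Abels--Margulis--Soifer lemma]{A short proof of the simultaneous Abels--Margulis--Soifer lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
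Kassel and Potrie extended the Abels--Margulis--Soifer lemma to a semigroup acting on finitely many projective spaces and finitely many Gromov hyperbolic spaces: a correction from a fixed finite set makes any element uniformly proximal in all the actions at once.
We give a short and self-contained proof of their theorem.
All geometric arguments concern a single action, and a two-line lemma on syndetic sets combines them.
In particular, no simultaneously proximal element has to be constructed beforehand.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Uniform proximality}

We consider two kinds of actions.

In the first, $V$ is a Euclidean space of dimension at least~$2$, and $\GL(V)$ acts on $X=\PP(V)$, with the metric
$$d([v],[w]) = \sin\measuredangle(v,w) = \frac{\|v\wedge w\|}{\|v\|\,\|w\|}.$$
An element $h\in\GL(V)$ is \emph{proximal} if it has only one complex eigenvalue of largest modulus and this eigenvalue is simple.
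We write $x_h^+\in X$ for the corresponding eigenline and $X_h^-\subset X$ for the $h$-invariant projective hyperplane complementary to it.
A semigroup acts \emph{strongly irreducibly} on $V$ if $\{0\}$ and $V$ are its only invariant finite unions of linear subspaces.

In the second, $M$ is a Gromov hyperbolic metric space, possibly neither proper nor geodesic, and $\Isom(M)$ acts on $X=\bM$, with a Bourdon metric~$d$ (see Section~\ref{subsec:prelim}).
An isometry $h$ is \emph{proximal}, or \emph{hyperbolic}, if it fixes two distinct points $x_h^{\pm}\in\bM$ such that $h^{\pm n}x\to x_h^{\pm}$ as $n\to+\infty$ for every $x\neq x_h^{\mp}$ in $M\cup\bM$.
We then put $X_h^-=\{x_h^-\}$.

\begin{defi}[\cite{Be,KP}] \label{def:prox}
Let $r\geq\eps>0$.
In either setting, a proximal element $h$ is \emph{$(r,\eps)$-proximal} if, writing $B_h^{\eps}=\{x\in X \mid d(x,X_h^-)\geq\eps\}$, we have:
\begin{enumerate}
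  \item $d(x_h^+,X_h^-)\geq 2r$;
  \item $d(hx,x_h^+)\leq\eps$ for all $x\in B_h^{\eps}$;
  \item $h$ is $\eps$-Lipschitz on $B_h^{\eps}$.
\end{enumerate}
\end{defi}

Condition (2) follows from (1) and~(3), because the fixed point $x_h^+$ lies in $B_h^{\eps}$ and $d\leq 1$.
We shall therefore only check (1) and~(3).

\subsection{The simultaneous Abels--Margulis--Soifer lemma}

The purpose of this note is to give a simpler proof of the following result, which is \cite[Th.\,1.5]{KP}.
The case $I_2=\emptyset$ is due to Abels, Margulis and Soifer \cite{AMS}.

\begin{teo}[Kassel--Potrie] \label{thm:main}
Consider a semigroup $\Gamma$ and a finite family of representations $(\rho_i)_{i\in I_1\sqcup I_2}$ of~$\Gamma$, each of whose images contains a proximal element.
Assume that
\begin{itemize}
  \item for $i\in I_1$, the representation $\rho_i:\Gamma\to\GL(V_i)$ is strongly irreducible, where $V_i$ is a Euclidean space of dimension at least~$2$;
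  \item for $i\in I_2$, the representation $\rho_i:\Gamma\to\Isom(M_i)$ does not have exactly one global fixed point in $\partial_{\infty}M_i$, where $M_i$ is a Gromov hyperbolic metric space whose boundary carries a given Bourdon metric.
\end{itemize}
Then there is $r_0>0$ with the following property.
Whenever $r_0\geq r\geq\eps>0$, there is a finite set $S\subset\Gamma$ such that each $\gamma\in\Gamma$ admits an $s\in S$ for which all the elements $\rho_i(\gamma s)$, $i\in I_1\sqcup I_2$, are $(r,\eps)$-proximal.
\end{teo}

\subsection{One representation at a time}

\begin{defi}
A subset $\cA$ of $\Gamma$ is \emph{syndetic} if there is a finite set $S\subset\Gamma$ such that $\gamma S$ meets $\cA$ for every $\gamma\in\Gamma$.
We call $S$ a \emph{correcting set} for~$\cA$.
\end{defi}

Theorem~\ref{thm:main} asserts that a certain set is syndetic.
To prove this, we attach two numbers to every transformation~$h$, proximal or not: $\tau(h)$ measures transversality and $\kappa(h)$ measures contraction.
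With $\sigma_1\geq\sigma_2\geq\cdots$ denoting singular values, and $a,o$ the parameters of the Bourdon metric, they are
$$
\begin{array}{lll}
\tau(h)=\|h^2\|/\|h\|^2, & \kappa(h)=\sigma_2(h)/\sigma_1(h) & \text{for } h\in\GL(V),\\[4pt]
\tau(h)=d(ho,h^{-1}o), & \kappa(h)=a^{-d_M(o,ho)} & \text{for } h\in\Isom(M).
\end{array}
$$
If $\tau(h)\geq 4r$ and $\kappa(h)$ is small enough, then $h$ is $(r,\eps)$-proximal.
So we need to intersect finitely many sets, each defined by a lower bound on $\tau$ or an upper bound on $\kappa$ in one representation.

Two syndetic sets can be disjoint.
However, suppose that $\cA$ has a correcting set~$E$, and that we can correct any $\gamma$ to an element $\gamma f$ such that \emph{all} of $\gamma fE$ lies in~$\cB$.
Then some element of $\gamma fE$ lies in $\cA\cap\cB$.
It thus suffices to prove, for a single representation and an arbitrary finite set $E\subset\Gamma$, the following two statements.
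\begin{itemize}
  \item[(T)] For some $c>0$, the set $\{\gamma\in\Gamma \mid \tau(\gamma e)\geq c \text{ for all } e\in E\}$ is syndetic.
  \item[(C)] For every $\theta>0$, the set $\{\gamma\in\Gamma \mid \kappa(\gamma e)\leq\theta \text{ for all } e\in E\}$ is syndetic.
\end{itemize}
Imposing the conditions on $\tau$ first makes $r_0$ independent of~$\eps$.
Statement (T) can fail when $\Gamma$ preserves a pair of points of $\bM$, but such actions are handled by a parity condition, which serves as the start of the induction.

\subsection{Relation to earlier work}

The proof in \cite{KP} follows the scheme of \cite{AMS}, and uses corrections of the form $\beta\gamma_0^n\beta'$ with $\gamma_0$ proximal in every representation.
This requires a simultaneous transversality statement, obtained from a Neumann-type covering lemma and Zariski density; an inductive construction of families in general position; a second induction to produce~$\gamma_0$; and further arguments for actions preserving a pair of points \cite[\S\S\,4--6]{KP}.
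Here these steps are replaced by (T), (C) and Lemma~\ref{lem:intersect}.
We also need neither shadows nor the classification of semigroups of isometries, and we do not assume the theorem of \cite{AMS}.
Beyond elementary algebra and topology, we rely only on the standard properties of the Bourdon metric listed in Section~\ref{subsec:prelim}.

For groups acting on finitely many hyperbolic spaces, Cui and Wan \cite{CW} showed that the simultaneously hyperbolic elements form a syndetic set, extending work of Clay and Uyanik \cite{CU} among others.
Their result allows a unique fixed point at infinity, but does not assert uniform proximality.
Their proof also begins by constructing elements that are hyperbolic in several actions at once.

What is new here is the reduction to (T) and~(C); the individual tools have well-known sources.
Treating contraction and transversality separately, the latter by means of a finite set obtained once and for all, is the method of Breuillard and Gelander \cite[\S\,3]{BG}.
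Our linear compactness argument is of the kind used for quasi-multiplicativity of matrix norms by Feng \cite{F}, and rank-one limits are used as in \cite{GM}.
Correcting an isometry $h$ so as to control $(ho|h^{-1}o)_o$ appears in \cite{DGLM}, and the pigeonhole argument in Proposition~\ref{prop:hyp} is the usual one for Schottky sets (see e.g.\ \cite{G}).
Lemmas \ref{lem:crit-lin}, \ref{lem:crit-hyp} and~\ref{lem:lineal} are variants of criteria found in \cite[\S\S\,2--3]{KP}, and the parity homomorphism comes from \cite[\S\,5.1]{KP}.
Finally, Lemma~\ref{lem:intersect} is the classical argument showing that thickly syndetic sets are closed under intersection, or dually that piecewise syndetic sets are partition regular (see \cite[Ch.\,4]{HS}).

\subsection{Organization of the paper}

Sections \ref{sec:lin} and~\ref{sec:hyp} are independent of each other.
Each treats one representation~$\rho$, and establishes the proximality criterion together with (T) and~(C); there we write $\gamma$ for $\rho(\gamma)$.
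Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The linear setting} \label{sec:lin}

Let $V$ be a Euclidean space of dimension at least~$2$, and let $\Sigma$ be the unit sphere of $\End(V)$ for the operator norm.
The formulas
$$\tau(A)=\frac{\|A^2\|}{\|A\|^2}, \qquad \kappa(A)=\frac{\sigma_2(A)}{\sigma_1(A)}$$
define continuous functions on $\End(V)\smallsetminus\{0\}$ which are invariant under scaling.
The function $\kappa$ vanishes exactly on the maps of rank one.

\subsection{A criterion for $(r,\eps)$-proximality}

\begin{lema} \label{lem:crit-lin}
Given $r\geq\eps>0$, there is $\theta>0$ such that every $h\in\GL(V)$ with $\tau(h)\geq 4r$ and $\kappa(h)\leq\theta$ is $(r,\eps)$-proximal.
\end{lema}

\begin{proof}
Otherwise there is a sequence of invertible elements $h_n\in\Sigma$, none of them $(r,\eps)$-proximal, with $\tau(h_n)\geq 4r$ and $\kappa(h_n)\to 0$.
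We may assume that it converges.
The limit $\pi\in\Sigma$ has rank one, so $\pi(w)=\langle w,u\rangle v$ for some unit vectors $u,v$, and
$$d([v],\PP(u^{\perp}))=|\langle v,u\rangle|=\tau(\pi)\geq 4r.$$
The only nonzero eigenvalue of $\pi$ is $\langle v,u\rangle$, and it is simple.
A simple eigenvalue and its spectral projector vary continuously.
Hence $h_n$ is proximal for large~$n$, with $x_{h_n}^+\to[v]$ and $X_{h_n}^-=\PP(u_n^{\perp})$ for unit vectors $u_n\to u$.
This gives condition~(1) for large~$n$.

Let $w,w'$ be unit vectors with $[w],[w']\in B_{h_n}^{\eps}$.
Then $|\langle w,u_n\rangle|\geq\eps$, so
$$\|h_nw\|\geq\eps-\|u_n-u\|-\|h_n-\pi\|\geq\eps/2$$
for large~$n$, and likewise for~$w'$.
As $\|h_nw\wedge h_nw'\|\leq\sigma_1(h_n)\sigma_2(h_n)\|w\wedge w'\|$, the map $h_n$ is $4\eps^{-2}\kappa(h_n)$-Lipschitz on $B_{h_n}^{\eps}$.
Thus (3) also holds for large~$n$, a contradiction.
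\end{proof}

\subsection{Moving vectors off a subspace}

Strong irreducibility enters only through the following standard fact.

\begin{lema} \label{lem:escape}
Let $\rho:\Gamma\to\GL(V)$ be strongly irreducible, let $v_1,\dots,v_k\in V$ be nonzero, and let $W$ be a proper subspace of~$V$.
Then some $f\in\Gamma$ satisfies $fv_j\notin W$ for all~$j$.
\end{lema}

\begin{proof}
Let $Z$ be the set of linear forms $\phi\in V^*$ such that
$$\phi(fv_1)\cdots\phi(fv_k)=0\quad\text{for all } f\in\Gamma.$$
Since some nonzero form vanishes on~$W$, it suffices to show that $Z=\{0\}$.

By Hilbert's basis theorem, decreasing sequences of algebraic subsets of $V^*$ are eventually constant.
So finitely many of the above equations define~$Z$, and $Z$ is a finite union of proper subspaces.
For $\gamma\in\Gamma$ we have $Z\circ\gamma\subset Z$.
The decreasing sequence $(Z\circ\gamma^n)_n$ is eventually constant and $\gamma$ is invertible, so $Z\circ\gamma=Z$.
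Therefore $\Gamma$ permutes the finitely many maximal subspaces of~$Z$, and hence also their annihilators in~$V$.
If $Z\neq\{0\}$, then these annihilators are nonzero and proper, contrary to strong irreducibility.
\end{proof}

\subsection{Transversality and contraction}

\begin{prop} \label{prop:lin}
Let $\rho:\Gamma\to\GL(V)$ be strongly irreducible, and suppose that some $g\in\Gamma$ acts proximally.
Then \textup{(T)} and \textup{(C)} hold for every finite set $E\subset\Gamma$.
\end{prop}

\begin{proof}
(T) Let $A\in\Sigma$, and pick $v$ with $Av\neq 0$.
Lemma~\ref{lem:escape} provides $f\in\Gamma$ such that $feAv\notin\ker A$ for all $e\in E$.
Then $AfeA\neq 0$, and so $(Afe)^2\neq 0$, for all $e\in E$.
This shows that the open sets
$$\{A\in\Sigma \mid \tau(Afe)>c \text{ for all } e\in E\},\qquad f\in\Gamma,\ c>0,$$
cover~$\Sigma$.
Take a finite subcover, and apply it to $A=\gamma/\|\gamma\|$ for $\gamma\in\Gamma$.
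We obtain (T) with the smallest $c$ that occurs, the elements $f$ that occur forming a correcting set.

(C) Let $\lambda$ be the dominant eigenvalue of~$g$.
Then $\lambda^{-n}g^n$ converges to a projector $\pi$ of rank one.
Given $A\in\Sigma$, Lemma~\ref{lem:escape} provides $f\in\Gamma$ with $Af\pi\neq 0$.
For each $e\in E$ the map $Af\pi e$ has rank one, so $\kappa(Afg^ne)\to 0$.
Hence, for any $\theta>0$, the open sets
$$\{A\in\Sigma \mid \kappa(Ase)<\theta \text{ for all } e\in E\},\qquad s\in\Gamma,$$
cover~$\Sigma$.
Again a finite subcover yields a correcting set.
\end{proof}

\section{The Gromov hyperbolic setting} \label{sec:hyp}

\subsection{Preliminaries} \label{subsec:prelim}

Let $(M,d_M)$ be a Gromov hyperbolic metric space with a basepoint~$o$, and let $\oM=M\cup\bM$.
The Gromov product
$$(x|y)_z=\tfrac12\big(d_M(x,z)+d_M(y,z)-d_M(x,y)\big)$$
is $1$-Lipschitz in each of its three arguments.
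Points of $\bM$ are equivalence classes of \emph{Gromov sequences}, that is, sequences $(x_n)$ in $M$ with $(x_n|x_l)_o\to+\infty$ as $n,l\to+\infty$.
Isometries act on $\bM$ through their action on these sequences.
The product $(\cdot|\cdot)_o$ extends to $\oM$ by taking the infimum of lower limits along representing sequences.

We use the following standard facts (see \cite[\S\,3.4 \& Prop.\,3.6.8]{DSU}).
The Bourdon metric with parameters $o$ and $a>1$, where $a$ is close enough to~$1$, is the restriction to $\bM$ of a symmetric function $d$ on $\oM\times\oM$ which satisfies the triangle inequality and
\begin{equation} \label{eq:visual}
\tfrac14\,a^{-(x|y)_o}\leq d(x,y)\leq a^{-(x|y)_o}.
\end{equation}
We have $d(x,y)=0$ exactly when $x=y\in\bM$.
Convergence of $x_n\in\oM$ to $x\in\bM$ means that $d(x_n,x)\to 0$, and every Gromov sequence converges to its class.
Below, the word ``Lipschitz'' refers to~$d$ when applied to an isometry.

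For $h\in\Isom(M)$ we set
$$|h|=d_M(o,ho),\qquad \kappa(h)=a^{-|h|},\qquad \tau(h)=d(ho,h^{-1}o).$$
Both $\kappa$ and $\tau$ are unchanged when $h$ is replaced by~$h^{-1}$.
Since $0\leq(x|y)_o\leq d_M(o,y)$ for $x\in\oM$ and $y\in M$, we deduce from \eqref{eq:visual} that $d\leq 1$ and that
\begin{equation} \label{eq:lower}
d(x,o)\geq\tfrac14,\qquad d(x,h^{\pm1}o)\geq\tfrac14\,\kappa(h)\qquad\text{for all } x\in\oM.
\end{equation}

\subsection{A distortion estimate}

The next lemma is a form of the classical geometric mean value formula (compare \cite[Ch.\,4]{DSU}).

\begin{lema} \label{lem:dist}
For all $h\in\Isom(M)$ and $x,y\in\oM$,
\begin{align}
d(hx,hy)\,d(x,h^{-1}o)\,d(y,h^{-1}o) &\leq 4\kappa(h)\,d(x,y), \label{eq:lip}\\
d(hx,ho)\,d(x,h^{-1}o) &\leq \kappa(h). \label{eq:attr}
\end{align}
In particular, by \eqref{eq:lower}, each isometry is Lipschitz on~$\oM$.
\end{lema}

\begin{proof}
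For $x,y\in M$, expanding the Gromov products gives the identity
$$(hx|hy)_o+(x|h^{-1}o)_o+(y|h^{-1}o)_o=|h|+(x|y)_o.$$
With \eqref{eq:visual}, this yields \eqref{eq:lip}, and its special case $y=o$ yields \eqref{eq:attr}.
Both inequalities extend to boundary points by taking limits along Gromov sequences and using the triangle inequality for~$d$.
\end{proof}

\subsection{A criterion for $(r,\eps)$-proximality}

\begin{lema} \label{lem:crit-hyp}
Given $r\geq\eps>0$, every $h\in\Isom(M)$ with $\tau(h)\geq 4r$ and $\kappa(h)\leq\eps^3/16$ is $(r,\eps)$-proximal.
\end{lema}

\begin{proof}
Note that $\eps\leq r\leq 1/4$.
Set
$$U^{\pm}=\{x\in\oM \mid d(x,h^{\pm1}o)<\eps/2\},\qquad B^{\pm}=\oM\smallsetminus U^{\mp}.$$
We have $U^{\pm}\subset B^{\pm}$ because $\tau(h)\geq\eps$, and $o\in B^{\pm}$ by \eqref{eq:lower}.
By Lemma~\ref{lem:dist}, the map $h$ is $\eps$-Lipschitz on~$B^+$, and $d(hx,ho)\leq\eps^2/8$ for $x\in B^+$.
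In particular $hB^+\subset U^+\subset B^+$, and therefore
$$d(h^nx,h^no)\leq\eps^n\qquad\text{for all } x\in B^+,\ n\geq 0.$$
Taking $x=h^lo$ with $l\geq 0$ shows that $(h^no)_{n\geq 0}$ is a Gromov sequence.
Its limit $x^+\in\bM$ is fixed by~$h$, lies in~$U^+$, and attracts every point of~$B^+$.
In the same way, $h^{-1}$ is an $\eps$-Lipschitz self-map of $B^-$ with a fixed point $x^-\in U^-\cap\bM$.
We have $d(x^+,x^-)\geq 4r-\eps\geq 2r$.

If the forward orbit of a point $x\in\oM$ never enters $B^+$, then it stays in $U^-\subset B^-$.
So $d(x,x^-)\leq\eps^n\,d(h^nx,x^-)\leq\eps^n$ for all~$n$, and $x=x^-$.
Hence $h^nx\to x^+$ for all $x\neq x^-$, and symmetrically for~$h^{-1}$.
Thus $h$ is hyperbolic with $x_h^{\pm}=x^{\pm}$, and (1) holds.
Finally $B_h^{\eps}\subset B^+$ because $x^-\in U^-$, which gives~(3).
\end{proof}

\subsection{Isometries fixing two points}

\begin{lema} \label{lem:lineal}
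If $h\in\Isom(M)$ fixes two points of $\bM$ at distance $\Delta>0$, then $\tau(h)\geq\Delta^2/18$.
\end{lema}

\begin{proof}
One of the two points, say~$x$, satisfies $d(x,h^{-1}o)\geq\Delta/2$.
By \eqref{eq:attr} and \eqref{eq:lower}, we have $d(x,ho)\leq 2\kappa(h)/\Delta\leq 8\tau(h)/\Delta$.
Hence
$$\Delta/2\leq d(x,ho)+\tau(h)\leq 9\tau(h)/\Delta.\qedhere$$
\end{proof}

\subsection{Transversality and contraction}

\begin{prop} \label{prop:hyp}
Let $\rho:\Gamma\to\Isom(M)$ be a representation, suppose that some $g\in\Gamma$ acts hyperbolically, and let $E\subset\Gamma$ be finite.
Then \textup{(C)} holds.
If $\Gamma$ does not have exactly one global fixed point in $\bM$ and does not preserve the pair $\{x_g^+,x_g^-\}$, then \textup{(T)} holds as well.
\end{prop}

\begin{proof}
Since $g^no\to x_g^+$, we have $\kappa(g^n)\to 0$ by \eqref{eq:lower}.

(C) Choose $R$ such that $a^{|e|-R}\leq\theta$ for all $e\in E$, and a positive power $s$ of $g$ with $|s|\geq 2R$.
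For any $\gamma\in\Gamma$, the points $\gamma so$ and $\gamma s^2o$ are at distance $|s|$ in~$M$, so $|\gamma s^k|\geq R$ for some $k\in\{1,2\}$.
Then $\kappa(\gamma s^ke)\leq a^{|e|-R}\leq\theta$ for all $e\in E$.
Thus $\{s,s^2\}$ is a correcting set.

(T) The only periodic points of $g$ in $\bM$ are~$x_g^{\pm}$.
If $\Gamma$ fixed one of them, then it would have a second global fixed point, necessarily the other one, and would preserve the pair.
So no nonempty finite subset of $\bM$ is $\Gamma$-invariant.
In particular, some $u\in\Gamma$ does not fix~$x_g^+$.
Also, the set $\{\beta^{-1}x_g^- \mid \beta\in\Gamma\}$ is infinite: each $\gamma^{-1}$ with $\gamma\in\Gamma$ maps it injectively into itself, so it would be invariant if it were finite.
Fix $N>\#E$, and choose $\beta_1,\dots,\beta_N\in\Gamma$ and $t>0$ such that the points $y_j=\beta_j^{-1}x_g^-$ are at mutual distance at least~$4t$.

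Let $L$ be a Lipschitz constant for~$u^{-1}$.
For every $p\in M$,
$$0<d(x_g^+,u^{-1}x_g^+)\leq d(x_g^+,u^{-1}p)+L\,d(p,x_g^+).$$
So there is $t'>0$ such that $Q=\{q\in M \mid d(q,x_g^+)\geq t'\}$ contains at least one of $p$ and $u^{-1}p$, for every~$p$.
By \eqref{eq:attr} we have $d(g^{-n}q,g^{-n}o)\leq\kappa(g^n)/d(q,g^no)$, and hence $g^{-n}q\to x_g^-$ uniformly for $q\in Q$.
As the $\beta_j^{-1}$ are Lipschitz, we can fix $n\geq 1$ such that
$$d(\beta_j^{-1}g^{-n}q,\,y_j)\leq t\qquad\text{for all } q\in Q \text{ and all } j.$$
We claim that $F=\{g^n\beta_j,\ ug^n\beta_j \mid 1\leq j\leq N\}$ is a correcting set.

Let $\gamma\in\Gamma$ and $p=\gamma^{-1}o$.
Each of the points $e\gamma o$, for $e\in E$, is at distance less than $2t$ from at most one~$y_j$.
Since $N>\#E$, there is $j$ with $d(e\gamma o,y_j)\geq 2t$ for all $e\in E$.
Take $f=g^n\beta_j$ if $p\in Q$, and $f=ug^n\beta_j$ otherwise.
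Then $d(f^{-1}p,y_j)\leq t$, so
\begin{equation} \label{eq:sep}
d(e\gamma o,f^{-1}p)\geq t\qquad\text{for all } e\in E.
\end{equation}
Now let $h=\gamma fe$ with $e\in E$.
We have $d_M(ho,\gamma o)=|fe|$ and $h^{-1}o=e^{-1}f^{-1}p$, and therefore
$$(ho|h^{-1}o)_o\leq(\gamma o|e^{-1}f^{-1}p)_o+|fe|=(e\gamma o|f^{-1}p)_{eo}+|fe|\leq(e\gamma o|f^{-1}p)_o+|e|+|fe|.$$
By \eqref{eq:visual} and \eqref{eq:sep}, this gives $\tau(\gamma fe)\geq\frac{t}{4}\,a^{-|e|-|fe|}$.
Since $E$ and $F$ are finite, the right-hand side is at least some $c>0$ independent of~$\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

The following lemma is what makes the result simultaneous.

\begin{lema} \label{lem:intersect}
Let $\cA,\cB\subset\Gamma$, and let $E$ be a correcting set for~$\cA$.
If $\{\gamma\in\Gamma \mid \gamma E\subset\cB\}$ is syndetic, with correcting set~$F$, then $\cA\cap\cB$ is syndetic, with correcting set~$FE$.
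\end{lema}

\begin{proof}
Given $\gamma\in\Gamma$, choose $f\in F$ with $\gamma fE\subset\cB$, and then $e\in E$ with $\gamma fe\in\cA$.
We have $\gamma fe\in\cA\cap\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I=I_1\sqcup I_2$, $\tau_i=\tau\circ\rho_i$ and $\kappa_i=\kappa\circ\rho_i$.
For each $i\in I_2$ choose a hyperbolic element of $\rho_i(\Gamma)$, and let $J\subset I_2$ consist of those $i$ for which $\rho_i(\Gamma)$ preserves the pair of fixed points of this element.
By Propositions \ref{prop:lin} and~\ref{prop:hyp}, statement (C) holds for every $i\in I$, and (T) for every $i\in I\smallsetminus J$, whatever the finite set~$E$.

\smallskip
\noindent\textbf{Step 1: parity.}
The action on the invariant pairs defines a homomorphism $\varphi:\Gamma\to(\ZZ/2\ZZ)^J$.
Any finite subset of $\Gamma$ with the same image as $\Gamma$ is a correcting set for $\varphi^{-1}(0)$, since $\varphi(s)=\varphi(\gamma)$ implies $\varphi(\gamma s)=0$.
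By Lemma~\ref{lem:lineal}, each $\tau_i$ with $i\in J$ has a positive lower bound on $\varphi^{-1}(0)$.
So for $K=J$ (possibly empty) and some $c>0$, the set
$$\cA(K,c)=\{\gamma\in\Gamma \mid \tau_i(\gamma)\geq c \text{ for all } i\in K\}$$
is syndetic.

\smallskip
\noindent\textbf{Step 2: transversality.}
Suppose that $J\subset K\subset I$, that $\cA(K,c)$ has a correcting set~$E$, and that $i\in I\smallsetminus K$.
Let $c'>0$ be given by (T) for $\rho_i$ and~$E$.
By Lemma~\ref{lem:intersect} with $\cB=\{\tau_i\geq c'\}$, the set $\cA(K\cup\{i\},\min(c,c'))$ is syndetic.
After finitely many such steps we find $r_0>0$ such that $\cA(I,4r_0)$ is syndetic.

\smallskip
\noindent\textbf{Step 3: contraction.}
Let $r_0\geq r\geq\eps>0$.
By Lemmas \ref{lem:crit-lin} and~\ref{lem:crit-hyp}, there is $\theta>0$ such that, for every $i\in I$, the conditions $\tau_i(\gamma)\geq 4r_0$ and $\kappa_i(\gamma)\leq\theta$ force $\rho_i(\gamma)$ to be $(r,\eps)$-proximal.
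By (C) and Lemma~\ref{lem:intersect}, the intersection of any syndetic set with $\{\kappa_i\leq\theta\}$ is syndetic.
Applying this once for each $i\in I$, we see that
$$\cA(I,4r_0)\cap\bigcap_{i\in I}\{\kappa_i\leq\theta\}$$
is syndetic.
Any correcting set $S$ for it has the required property.
\end{proof}

\begin{remark}
The existence of an element of $\Gamma$ which is proximal in every $\rho_i$ \cite[Prop.\,6.1]{KP} is now a consequence of Theorem~\ref{thm:main}, rather than a step in its proof.
\end{remark}

\begin{thebibliography}{DGLM}

\bibitem[AMS]{AMS}
\textsc{H. Abels, G. A. Margulis, G. A. Soifer}, \textit{Semigroups containing proximal linear maps}, Israel J. Math.~91 (1995), p.~1--30.

\bibitem[Be]{Be}
\textsc{Y. Benoist}, \textit{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal.~7 (1997), p.~1--47.

\bibitem[BG]{BG}
\textsc{E. Breuillard, T. Gelander}, \textit{On dense free subgroups of Lie groups}, J. Algebra~261 (2003), p.~448--467.

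\bibitem[CU]{CU}
\textsc{M. Clay, C. Uyanik}, \textit{Simultaneous construction of hyperbolic isometries}, Pacific J. Math.~294 (2018), p.~71--88.

\bibitem[CW]{CW}
\textsc{J. Cui, R. Wan}, \textit{A general construction of simultaneously hyperbolic elements}, arXiv:2505.09454.

\bibitem[DSU]{DSU}
\textsc{T. Das, D. Simmons, M. Urba\'nski}, \textit{Geometry and dynamics in Gromov hyperbolic metric spaces, with an emphasis on non-proper settings}, Mathematical Surveys and Monographs, vol.~218, American Mathematical Society, 2017.

\bibitem[DGLM]{DGLM}
\textsc{T. Delzant, O. Guichard, F. Labourie, S. Mozes}, \textit{Displacing representations and orbit maps}, in \textit{Geometry, rigidity, and group actions}, University of Chicago Press, 2011, p.~494--514.

\bibitem[F]{F}
\textsc{D.-J. Feng}, \textit{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math.~170 (2009), p.~355--394.

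\bibitem[GM]{GM}
\textsc{I. Gol'dsheid, G. A. Margulis}, \textit{Lyapunov indices of a product of random matrices}, Russ. Math. Surveys~44 (1989), p.~11--71.

\bibitem[G]{G}
\textsc{S. Gou\"ezel}, \textit{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunisian J. Math.~4 (2022), p.~635--671.

\bibitem[HS]{HS}
\textsc{N. Hindman, D. Strauss}, \textit{Algebra in the Stone--\v{C}ech compactification}, second edition, De Gruyter, 2012.

\bibitem[KP]{KP}
\textsc{F. Kassel, R. Potrie}, \textit{A simultaneous Abels--Margulis--Soifer lemma}, arXiv:2508.08111.

\end{thebibliography}

\end{document}
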